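# Null probing of the intrinsic loss of a superconducting resonator through a lossy qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit used to measure a resonator also damps it. This inherited loss is normally estimated and subtracted, and the error of the subtraction sets a highest measurable quality factor, about $10^8$ in the sideband-transparency spectroscopy of Ann and Steele. We show theoretically how to remove this ceiling with a fixed-frequency, low-coherence qubit and no port on the resonator. The qubit is probed near the resonator frequency with an exponentially decaying tone. Its response vanishes when the tone reproduces the free ring-down of the bare resonator, whatever the probe power and whatever the level structure, temperature and noise of the qubit. We prove that a feedback loop locked to this null finds the intrinsic loss rate even if the qubit fluctuates throughout the measurement. For sideband detection, the remaining bias falls exponentially with a waiting time, and the statistical error does not contain the inherited loss. We also derive a quantum limit on separating intrinsic from inherited loss. With fast readout the scheme comes within a factor of five of it, even if competing protocols may use noiseless ancillas.

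## I. Introduction

Long-lived resonators serve as quantum memories and as probes of material loss [1,2]. Many are measured through a qubit, which provides signal at the single-photon level. The measured linewidth is then $\kappa_i+\kappa_q$, where $\kappa_i$ is intrinsic and $\kappa_q$ is inherited from the qubit through the inverse Purcell effect.

Ann and Steele showed that a short-lived qubit is sufficient for such a measurement [3]. A sideband drive opens an electromagnetically induced transparency (EIT) dip in the qubit spectrum, and a master-equation fit gives the linewidth. The method needs a calibrated probe and is biased when the qubit decay rate $\gamma$ fluctuates. It also has a ceiling. Their device has $\kappa_q/2\pi\approx100$ Hz, so a 10% uncertainty in $\kappa_q$ leaves a 10 Hz error that averaging cannot remove. This limits $Q_i$ to about $10^8$ at 10 GHz.

Recent experiments still subtract the estimate $\kappa_q\approx(g_{qt}/\Delta_{qt})^2\gamma$, where $g_{qt}$ and $\Delta_{qt}$ are the qubit–resonator coupling and detuning [4], or follow the lifetime while flux-tuning the qubit [5]. However, $\gamma$ samples the environment at the qubit frequency and $\kappa_q$ samples it at the resonator frequency. These can be gigahertz apart, while the environment can have structure on a 100 MHz scale [6].

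Here we measure $\kappa_i$ without knowing $\kappa_q$. We apply a probe that cancels the resonator field at the qubit. The cancellation can persist only if the probe decays as the resonator would without the qubit. The loss rate is therefore read from a setting of the waveform generator, and the qubit acts only as a null detector.

The scheme builds on three known effects. A driven atom goes dark in a lossless cavity [7]. In linear response, an antiresonance has the frequency and width of the undriven subsystem, as Sames *et al.* observed and proposed for diagnosing circuits [8]. Lledó *et al.* showed that matched drives on a cavity and a qubit hide the cavity field from the qubit exactly [9]. Complex-frequency excitation is also established for classical waves [10,11]. To our knowledge, the new results here are a one-port null measurement of $\kappa_i$, its error bound for a nonlinear and fluctuating qubit, and the limit on separating $\kappa_i$ from $\kappa_q$. We report no experiment or simulation.

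Section II derives the null and the estimator. Section III treats sideband detection. Section IV discusses the precision limit, the main remaining error and extensions, and Sec. V concludes.

## II. Theoretical description

### A. Qubit response to a decaying probe

A resonator $a$ and a drive line are coupled capacitively to the qubit island. Each induces an offset charge, and the island responds only to the sum (Appendix A). We write the probe as $-f(t)$ in units of resonator amplitude. With $\hbar=1$,

$$
\dot\rho=-i[\omega_0a^\dagger a,\rho]+\kappa_i(n_{\rm th}+1)\mathcal D[a]\rho+\kappa_in_{\rm th}\mathcal D[a^\dagger]\rho+\mathcal A_t[a-f]\rho , \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Here $\omega_0$ and $\kappa_i$ are the frequency and loss rate of the resonator with the island grounded, and $n_{\rm th}$ is its thermal occupation.

The generator $\mathcal A_t$ describes everything else: all qubit levels, the coupling, pumps, dissipation and readout. Defects and other surroundings with memory are included in $\rho$. We allow any time dependence and make no rotating-wave or dispersive approximation in $\mathcal A_t$. We require only that the resonator and probe enter it, and the measurements, through $a-f$ and its adjoint.

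Following Ref. [9], we transform to $\tilde\rho=U^\dagger\rho U$ with $U=\exp(fa^\dagger-f^*a)$. This replaces $a$ by $b+f$, where $b$ denotes the mode operator in the new frame. The free Hamiltonian, the two dissipators together, and $\dot U$ generate drives of amplitude $-i\omega_0f$, $-\kappa_if/2$ and $-\dot f$, respectively. Hence

$$
\dot{\tilde\rho}=\mathcal L_t\tilde\rho+[Fb^\dagger-F^*b,\tilde\rho],\qquad F=-\dot f-iz_0f,\qquad z_0=\omega_0-\frac{i\kappa_i}{2}, \tag{2}
$$

where $\mathcal L_t$ is the generator of Eq. (1) without a probe. The probe drops out precisely when $f\propto e^{-iz_0t}$.

In each run we choose a trial complex frequency $z$, draw a sign $\xi=\pm1$ with a fair coin, and apply

$$
f(t)=\xi\sqrt n\,\min(t/t_r,1)\,e^{-iz(t-t_r)} . \tag{3}
$$

After the ramp time $t_r$, the residual drive is $F=i(z-z_0)f$. We wait a further time $t_w$ and then measure the qubit in any way that does not depend on $\xi$. The signal $Y$ is $\xi$ times a complex function of the outcomes, with $|Y|\le Y_{\max}$.

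Set $z=z_0$, and let $\epsilon$ bound the trace distance between the states $\tilde\rho$ for the two signs at the end of the wait. It measures how well the device remembers the ramp. By Eq. (2), the two states then undergo identical evolution and measurements. Their outcome distributions differ by at most $\epsilon$ in total variation, so

$$
|\mathbb E\,Y|\le\epsilon\,Y_{\max}\qquad\text{at }z=z_0 . \tag{4}
$$

We bound $\epsilon$ in Sec. III A.

Since $z_0$ contains no property of the qubit, inherited loss, inherited dephasing and inherited Kerr nonlinearity cannot move the null. The probe needs no calibration, because a linear line only multiplies $e^{-izt}$ by a constant once its transients have passed. Nor must the resonator be prepared separately: as $b$ relaxes, the field $a$ locks to $f$.

### B. Loss estimation with a fluctuating qubit

Suppose a coarse scan has placed $z_0$ in a disc $\mathcal Z$. Let $y_j(z)$ be the mean signal in run $j$ at trial value $z$, conditioned on all earlier runs. This function is unknown and may change from run to run. We assume that Eq. (4) holds for each run, and that for every history and every $z\in\mathcal Z$,

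$$
\mathrm{Re}\big\{(z-z_0)^*[y_j(z)-y_j(z_0)]\big\}\ge r|z-z_0|^2,\qquad \mathbb E|Y_j|^2\le v, \tag{5}
$$

with $r>0$. The first condition says that the signal points in roughly the right direction and that its slope does not vanish. It requires neither linearity nor stationarity.

We use the Robbins–Monro update [12]

$$
z_{j+1}=\Pi_{\mathcal Z}\Big(z_j-\frac{Y_j}{rj}\Big),\qquad \hat\kappa=-2\,\mathrm{Im}\,z_{J+1},
$$

where $\Pi_{\mathcal Z}$ projects onto the disc and $J$ is the number of runs. Appendix B proves

$$
\boxed{\ \sqrt{\mathbb E(\hat\kappa-\kappa_i)^2}\le\frac2r\Big(\sqrt{\frac vJ}+\epsilon\,Y_{\max}\Big).\ } \tag{6}
$$

This is our main result. It has no additive error proportional to $\kappa_q$. Telegraph noise and drift in $\gamma$, which bias the fit of Ref. [3], affect only the constants. An uncertain slope is handled by choosing $r$ conservatively.

## III. Sideband implementation

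### A. Device configuration

To evaluate the constants we need a model of the detector. An error in this model changes the predicted error bar but cannot shift $z_0$.

As in Ref. [3], a pump at $\omega_d$, with $\omega_0+2\omega_d$ close to the qubit frequency $\omega_q$, drives a two-photon sideband transition. The junction field near $\omega_0$ is far from resonance and follows its sources adiabatically. It is therefore proportional to

$$
w=a-f+s\sigma ,
$$

where $\sigma$ lowers the qubit and $s$ is set by the pump. Its reactive and dissipative responses give, at zero temperature and in the rotating frame,

$$
\dot\rho=-i[\Delta\sigma^\dagger\sigma-\Lambda w^\dagger w,\rho]+\big(\kappa_i\mathcal D[a]+\kappa_q\mathcal D[w]+\gamma\mathcal D[\sigma]+2\gamma_\phi\mathcal D[\sigma^\dagger\sigma]\big)\rho . \tag{7}
$$

Here $\Delta$ is the sideband detuning, $\gamma_\phi$ is the qubit dephasing rate, and $\Lambda$ is the downward shift of the resonator caused by the qubit. The sideband rate is $\Omega_{sb}=2\Lambda s$. We omit the small dispersive shift, which Sec. II covers exactly.

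For numerical examples we use the parameters of Ref. [3]: $\gamma/2\pi=446$ kHz, $\gamma_\phi\approx0$ and $\Omega_{sb}/2\pi=112$ kHz. Appendix A estimates $\Lambda/2\pi\approx229$ kHz, so $s\approx0.245$.

Each run starts in the ground state, with the pump off during the ramp and on during the wait. The rates $\gamma,\gamma_\phi,\kappa_q$ and the detuning $\Delta$ may vary arbitrarily in time, subject to

$$
\tilde\gamma\equiv\gamma-\kappa_i-(1-s^2)\kappa_q\ge\gamma_0>0,\qquad
\Big(\frac{\tilde\gamma}2+\gamma_\phi\Big)^2+\big[\Delta+(1-s^2)\Lambda\big]^2\le W^2 .
$$

For $s\le0.4$, Appendix C proves, without a weak-probe approximation, that

$$
\epsilon\le2\exp\Big[-\frac12\Big(\sqrt{Kt_w}-\frac{4\sqrt n}{\Lambda t_r}\Big)^2\Big],\qquad K=\frac{0.6\,\gamma_0\Lambda^2s^2}{3\Lambda^2s^2+W^2}, \tag{8}
$$

whenever the difference in parentheses is positive.

Take $\gamma_0/2\pi=300$ kHz and $W/2\pi=400$ kHz, which allow $\gamma$ to fluctuate by $\pm30\%$. Then $t_r=0.1$ ms and $t_w=2$ ms give $\epsilon<10^{-8}$ for all $n\le100$. This wait is shorter than the 5.5 ms lifetime of a 2.9 GHz resonator with $Q_i=10^8$.

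### B. Predicted signal and precision

After the wait we repeat a cycle of length $t_c$. The pump is on for a time $\tau$, and the qubit is then measured and reset with the pump off. We take readout and reset to be ideal.

Define $\mu=i\Lambda-\kappa_q/2$ and $\Gamma=\gamma/2+\gamma_\phi$. To first order in $F$, the amplitudes $\alpha=\langle b\rangle$ and $\beta=\langle\sigma\rangle$ obey

$$
\dot\alpha=-\frac{\kappa_i}2\alpha+\mu(\alpha+s\beta)+F,\qquad
\dot\beta=-(\Gamma+i\Delta)\beta+s\mu(\alpha+s\beta). \tag{9}
$$

The expansion is in the residual drive $F$, so it holds near the null at any photon number.

To lowest order in $s$, the driven solution is

$$
\alpha=-\frac{z-z_0}{z-z_1}f,\qquad z_1=z_0+i\mu=\omega_0-\Lambda-\frac i2(\kappa_i+\kappa_q).
$$

EIT and ring-down measurements locate the pole $z_1$, whereas we locate the zero. For $|z-z_0|\ll\Lambda,1/\tau$ we have $\mu\alpha=-F$, so $\kappa_q$ cancels from the qubit drive. Integrating from $\beta=0$ gives

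$$
\beta(\tau)=-is\tau_e(z-z_0)f,\qquad \tau_e=\int_0^\tau dt\,\exp\Big[-\int_t^\tau(\Gamma+i\Delta)\,dt'\Big]. \tag{10}
$$

The neglected back-action has relative order $s^2\Lambda\tau$, provided $\Lambda t_c$ is not near a nonzero multiple of $2\pi$.

We measure the two transverse qubit components alternately, with phases referred to the unsigned probe $\xi f$. Let $o_k$ alternate between $1$ and $i$, and let $n_k=|f|^2$ in cycle $k$. The outcome $m_k=\pm1$ has mean $2\,\mathrm{Re}[o_k^*\beta e^{-i\arg(\xi f)}]$. Summing over pairs of cycles,

$$
Y=i\xi\sum_k\sqrt{n_k}\,o_km_k,\qquad \mathbb E\,Y=s(z-z_0)\sum_kn_k\tau_{e,k}. \tag{11}
$$

If $\Gamma$ is bounded and $|\Delta|\tau\le1$, then $\mathrm{Re}\,\tau_e$ has a positive lower bound for every noise history. This verifies the slope condition (5) to the stated order.

At the null the outcomes are independent fair coins, so $v=\sum_kn_k$. For a stable qubit with $\Delta=0$ we may take $r=s\tau_e\sum_kn_k$. The update is then a running average, and its error is shared equally between the real and imaginary parts of $z$. With the exposure $\mathcal N=Jt_c\sum_kn_k$, the photon number integrated over all readout cycles,

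$$
\mathrm{Var}\,\hat\kappa=\frac{2t_c}{s^2\tau_e^2\,\mathcal N}\ \longrightarrow\ 2.46\,\frac{\gamma}{s^2\mathcal N}. \tag{12}
$$

The last form is the optimum for $\gamma_\phi=0$ and $t_c=\tau$, reached at $\Gamma\tau=1.26$.

## IV. Discussion and outlook

### A. Analysis of the results

For the example device, take $\tau=1.3\ \mu$s and allow $0.5\ \mu$s for readout and reset. Then $s^2\Lambda\tau\approx0.1$, and Eq. (12) gives a standard error of about $2\pi\times2.1\ \text{kHz}/\sqrt{\mathcal N/1\,\text{s}}$. For $n_k\ge1$, the bias term in Eq. (6) is at most about $2\pi\times0.02$ Hz, and it falls further with $t_w$. The corresponding error in Ref. [3] is fixed at $2\pi\times10$ Hz.

| Standard error of $\kappa_i/2\pi$ | Reach in $Q_i$ relative to Ref. [3] | Total readout time |
|---|---|---|
| 10 Hz | 1 | 12 h at 1 photon, or 7 min at 100 photons |
| 1 Hz | 10 | 12 h at 100 photons |
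| 0.1 Hz | 100 | 12 h at $10^4$ photons (with $t_r=1$ ms) |

Large photon numbers are accessible because the junction sees no coherent field at the null. At one photon the measurement is slow on this device, but no protocol with the same coupling can change that scaling.

To see this, consider any experiment governed by Eq. (7), with any probe waveform and with the pump switched on and off at will. Allow arbitrary additional known operations, including noiseless ancillas and feedback. Suppose that $\kappa_i$, $\kappa_q$, the complex coupling $s$, the complex probe gain, and the values of $\gamma$ and $\Delta$ under the pump are not known beforehand. Appendix D proves that every locally unbiased estimator of $\kappa_i$ obeys

$$
\mathrm{Var}\,\hat\kappa\ \ge\ \frac{\gamma}{|s|^2\int\langle(2\vartheta a-f)^\dagger(2\vartheta a-f)\rangle\,dt},\qquad\vartheta=\frac{i\Lambda}{\mu}. \tag{13}
$$

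Since $|\vartheta|\le1$, any protocol with $\int\langle a^\dagger a\rangle dt\le\mathcal N$ and $\int|f|^2dt\le\mathcal N$ has variance at least $\gamma/(9|s|^2\mathcal N)$. Since $|2\vartheta-1|=1$, any protocol that keeps the resonator in the coherent state $f$ has variance at least $\gamma/(|s|^2\mathcal N)$.

In standard error, the optimum of Eq. (12) exceeds these two limits by factors of 4.7 and 1.6. This comparison omits the exposure during the ramp and wait, whose share vanishes for long-lived resonators.

For the *total* loss rate $\kappa$, the known zero-temperature limit is $\mathrm{Var}\,\hat\kappa\ge\kappa/\mathcal N$ [13]. Equation (13) shows that isolating the intrinsic part is harder, with $\gamma/|s|^2$ taking the place of $\kappa$.

### B. Effect of crosstalk on the measurement

The main remaining error is a direct path from the probe to the resonator. A linear path adds $\zeta fa^\dagger+\text{H.c.}$ to the Hamiltonian, and hence $-i\zeta f$ to $F$. The null remains exact and independent of the qubit, but it moves to $z_0+\zeta$. The bias in $\hat\kappa$ is $-2\,\mathrm{Im}\,\zeta$.

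A lossless stray capacitance gives a real $\zeta$ to leading order, and so shifts only the frequency. Leakage into a feedline of the resonator is more serious. Let $\kappa_e$ be the coupling to that feedline, and let $\kappa_d$ be the part of $\kappa_q$ due to emission into the probe line. The probe drives the loaded mode with strength $|\mu f|\approx\Lambda|f|$, so its incident amplitude is $\Lambda|f|/\sqrt{\kappa_d}$. If a fraction $\eta$ of this amplitude reaches the feedline,

$$
2|\mathrm{Im}\,\zeta|\lesssim2\eta\Lambda\sqrt{\kappa_e/\kappa_d}. \tag{14}
$$

The chip of Ref. [3] has a feedline with $\kappa_e/2\pi=112$ Hz, which would also count toward $\kappa_i$ in Eq. (1). Even for $\kappa_d/2\pi=100$ Hz, keeping the bias below 10 Hz would require 94 dB of isolation. With a residual $\kappa_e/2\pi=0.01$ Hz the requirement is 53 dB, and each further decade of accuracy costs 20 dB. The feedline should therefore be omitted. The table above assumes that crosstalk has been suppressed to the relevant level. Repeating the measurement through a second line to the qubit would provide a check.

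### C. Further directions

Equation (1) assumes that the bare resonator is linear and has a stable frequency. If it has white frequency noise of its own, the mean signal vanishes, in linear response, at its intrinsic linewidth including that dephasing. Saturable loss inside the resonator needs a separate treatment.

Equation (6) holds for any detector, whereas Eq. (13) is specific to sideband coupling. Detecting the residual junction field through its Stark beat with a second tone might shorten single-photon measurements. We have not analyzed this option.

### D. Extension to the loaded linewidth

A decaying probe can also be applied at the qubit frequency, in the original configuration of Ref. [3]. The sideband and probe terms then combine to

$$
\frac{\Omega_{sb}}2\,\sigma^\dagger\big[a-f_1(t)\big]+\text{H.c.}
$$

This operator annihilates the product of the qubit ground state and the coherent state $f_1$. At zero temperature that product solves the effective master equation when $f_1\propto e^{-iz_1t}$, for any probe strength and any $\gamma(t)$ and $\gamma_\phi(t)$.

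The qubit population therefore has a null at the loaded linewidth $\kappa_i+\kappa_q$. The difference between the two nulls measures $\kappa_q$ at the resonator frequency. If $\kappa_q$ is stable and independent of power, it can be found quickly at high photon number and subtracted from single-photon data.

## V. Conclusion

We have shown that a lossy qubit can measure the intrinsic loss of a resonator without any estimate of the loss that the qubit adds. A decaying probe produces a null at the complex frequency of the bare resonator, and feedback finds this null while the qubit fluctuates. The quality-factor ceiling imposed by the qubit is thereby removed. The measurement is limited instead by crosstalk and by averaging time, and the statistical error is within a constant factor of the quantum limit for sideband detection.

## Appendix A: Circuit detail

Let $\phi_r$ and $\phi_q$ be the node fluxes of the resonator and the island. The island couples to the resonator through $C_g$ and to the probe voltage $V_d$ through $C_d$. With $C$ the resonator capacitance including $C_g$, the Lagrangian is

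$$
\frac C2\dot\phi_r^2-\frac{\phi_r^2}{2L_r}-\dot\phi_q(C_g\dot\phi_r+C_dV_d)+L_A .
$$

Here $L_A$ contains the island capacitance, the junction and everything else attached to the island.

A Legendre transform in $p_r=C\dot\phi_r-C_g\dot\phi_q$ gives the oscillator Hamiltonian $p_r^2/2C+\phi_r^2/2L_r$. It leaves the island with the Lagrangian

$$
L_A-\frac{C_g^2}{2C}\dot\phi_q^2-q\dot\phi_q,\qquad q=\frac{C_g}Cp_r+C_dV_d .
$$

Write $p_r=p_0(a+a^\dagger)$ and $C_dV_d=-(C_gp_0/C)(f+f^*)$. Then $q\propto X\equiv(a-f)+(a-f)^\dagger$, as Eq. (1) requires.

To estimate $\Lambda$, treat the island as an oscillator $d$. Shifting its charge by $q$ produces $g_{qt}(d+d^\dagger)X+(g_{qt}^2/\omega_q)X^2$. To second order in $g_{qt}$,

$$
\Lambda=g_{qt}^2\Big(\frac1{\omega_q-\omega_0}+\frac1{\omega_q+\omega_0}-\frac2{\omega_q}\Big).
$$

The values $(g_{qt},\omega_0,\omega_q)/2\pi=(0.058,\,2.9,\,6.723)$ GHz from Ref. [3] give $\Lambda/2\pi=229$ kHz.

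## Appendix B: Convergence of the feedback

We use the standard recursion of stochastic approximation [12,14], keeping track of the offset. Put $M_j=\mathbb E|z_j-z_0|^2$, $c=v/r^2$ and $u=\epsilon Y_{\max}/r$. Projection onto $\mathcal Z$ cannot increase the distance to $z_0$. Expanding the square and using Eqs. (4) and (5) gives

$$
M_{j+1}\le\Big(1-\frac2j\Big)M_j+\frac{2u}j\sqrt{M_j}+\frac c{j^2}.
$$

We claim that $\sqrt{M_{j+1}}\le u+\sqrt{c/j}$. For $j=1$, the right side of the recursion is at most $u^2+c$. For $j\ge2$ it is nondecreasing in $M_j$, so the induction hypothesis gives

$$
M_{j+1}\le u^2+2u\sqrt c\,\frac{\sqrt{j-1}}j+c\Big[\frac{j-2}{j(j-1)}+\frac1{j^2}\Big]\le\Big(u+\sqrt{\frac cj}\Big)^2 .
$$

Equation (6) follows from $|\hat\kappa-\kappa_i|\le2|z_{J+1}-z_0|$.

## Appendix C: Loss of memory of the ramp

Set $z=z_0$ and fix a history of the rates. During the ramp $s=0$, and $b$ remains in a coherent state. Its final amplitude is

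$$
\alpha(t_r)=-\frac{f(t_r)}{t_r}\int_0^{t_r}e^{i\Lambda(t_r-t)}\,e^{-\frac12\int_t^{t_r}\kappa_q\,dt'}\,dt .
$$

The last exponential rises monotonically to 1, so integration by parts bounds the modulus of the integral by $2/\Lambda$. The excitation number is therefore Poissonian, with mean $n_0\le4n/(\Lambda t_r)^2$.

During the wait, the Hamiltonian and the dephasing conserve $m=b^\dagger b+\sigma^\dagger\sigma$, and every loss jump lowers $m$ by one. Consider the unnormalized state in the sector $\{|g,m\rangle,|e,m-1\rangle\}$, $m\ge1$, before the next loss jump. Let $p_g,p_e$ be its populations and $p=p_g+p_e$. Let $x_1,x_2$ be twice the real and imaginary parts of its coherence, so that $x_1^2+x_2^2\le4p_gp_e$.

Write $G=\Lambda s\sqrt m$, $\kappa=\kappa_i+\kappa_q$ and $\tilde\Delta=\Delta+(1-s^2)\Lambda$. With a suitable sign for $x_2$, Eq. (7) gives

$$
\begin{aligned}
\dot p&=-\kappa mp-\tilde\gamma p_e-\kappa_qs\sqrt m\,x_1,\\
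\dot x_2&=-\kappa mx_2+2G(p_g-p_e)-(\tilde\gamma/2+\gamma_\phi)x_2-\tilde\Delta x_1 .
\end{aligned}
$$

Define $V=p-hx_2$ with $h=\gamma_0G/(3G^2+W^2)$. Since $W\ge\gamma_0/2$, we have $h\le1/\sqrt3$ and $(1-h)p\le V\le(1+h)p$.

The terms $-\kappa mV-\kappa_qs\sqrt m\,x_1$ in $\dot V$ have a nonpositive sum, because $s\le0.4\le1-h$ and $|x_1|\le p$. Moreover,

$$
|(\tilde\gamma/2+\gamma_\phi)x_2+\tilde\Delta x_1|\le2W\sqrt{p_gp_e}\le Gp_g+\frac{W^2}Gp_e .
$$

It follows that

$$
\dot V\le-hGp_g-\Big(\gamma_0-2hG-\frac{hW^2}G\Big)p_e=-hGp\le-KV .
$$

The last step uses $1/(1+h)>0.6$ and the fact that $hG$ increases with $m$. As $(1+h)/(1-h)<4$, the probability of staying in any sector for longer than $t$ is at most $4e^{-Kt}$, whatever the state and time of entry.

Each dwell time $T$ thus satisfies $\mathbb E\,e^{\lambda T}\le1+4\lambda/(K-\lambda)$ for $0\le\lambda<K$, conditioned on the past. Let $P$ be the probability that the ground state has not been reached by the end of the wait. Averaging over the Poisson distribution and applying Markov's inequality gives

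$$
P\le\exp\Big[\frac{4n_0\lambda}{K-\lambda}-\lambda t_w\Big].
$$

The choice $K-\lambda=2\sqrt{n_0K/t_w}$ yields $P\le\exp[-(\sqrt{Kt_w}-2\sqrt{n_0})^2]$. For either sign $\xi$, the state lies within trace distance $\sqrt P$ of $|g,0\rangle$. The triangle inequality gives Eq. (8), and averaging over histories preserves it.

## Appendix D: Limit on separating the two losses

We use the purification method of Refs. [15–17]. The step specific to this problem is to find a family of devices that are hard to distinguish.

Define $\mathcal G(A,L)\rho=[A\rho,L^\dagger]+\text{H.c.}$ Then $\mathcal D[L]=\frac12\mathcal G(L,L)$ and $-i[L^\dagger L,\cdot\,]=\mathcal G(iL,L)$. Apart from dephasing, the generator of Eq. (7) is $\mathcal G(A,a)+\mathcal G(S,\sigma)$, with

$$
A=\frac{\kappa_i}2a-\mu w,\qquad S=\Big(\frac\gamma2+i\Delta\Big)\sigma-s^*\mu w .
$$

Let $\kappa_q\to\kappa_q+\theta$ and $\kappa_i\to\kappa_i-\theta$, at fixed $\Lambda$, $\omega_0$ and $\gamma_\phi$. Vary $s$ and the probe gain so that $\mu s$ and $\mu f$ stay fixed. Then $A$ is independent of $\theta$. Vary $\gamma$ and $\Delta$ so that the coefficient of $\sigma$ in $S$ also stays fixed.

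Using $\partial_\theta\mu=-1/2$ and $\partial_\theta s^*=s^*/2\mu^*$, the derivative of the generator is $\mathcal G(B,L)$, where

$$
L=\sqrt\gamma\,\sigma,\qquad B=\frac{\partial_\theta S}{\sqrt\gamma}=\frac{s^*\mu}{2\mu^*\sqrt\gamma}\,(f-2\vartheta a).
$$

The operator $L$ is one of the jump operators in Eq. (7). Write the evolution over $dt$ with a no-jump Kraus operator $1-\mathcal K\,dt$ and jump operators $L\sqrt{dt},\dots$ To first order in $\theta$, our family is reproduced by $L\to L+\theta B$ and $\mathcal K\to\mathcal K+\theta L^\dagger B$. The corresponding isometry $\mathcal V$ satisfies, to order $dt$,

$$
\mathcal V^\dagger\partial_\theta\mathcal V=0,\qquad(\partial_\theta\mathcal V)^\dagger\partial_\theta\mathcal V=B^\dagger B\,dt .
$$

Let $\Psi$ purify the whole experiment, including ancillas and measurement records. Each time step increases $\|\partial_\theta\Psi\|^2$ by $\langle B^\dagger B\rangle dt$, and operations independent of $\theta$ leave it unchanged. The Fisher information is therefore at most

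$$
4\|\partial_\theta\Psi\|^2=4\int\langle B^\dagger B\rangle\,dt .
$$

Since $\partial_\theta\kappa_i=-1$, the Cramér–Rao inequality gives Eq. (13).
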